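\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrV}{\mathscr{V}}

\title[Binomial approach to complete-graph percolation]
{A binomial approach to large deviations\\
for percolation on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biskup, Chayes and Smith found the exponential rate of the probability that
the macroscopic components of a sparse random graph contain a prescribed
number of vertices. We give a short, self-contained proof of their theorem.
The main point is that, as long as the graph is supercritical, a run of small
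components is no more likely, up to a polynomial factor, than one component
of the same total size. Both probabilities are compared with a single
binomial weight, so small components never have to be counted.
\end{abstract}

\maketitle

\section{Introduction}

A mean-field equation lists the possible values of an order parameter, and a
free energy decides among them. For percolation on the complete graph with $n$
vertices and edge probability $\alpha/n$, the order parameter is the density
$\varrho$ of the giant component and the equation reads
\begin{equation}\label{mf}
\varrho=1-\e^{-\alpha\varrho}.
\end{equation}
The free energy was computed by Biskup, Chayes and Smith~\cite{BCS}. It is a
sum of two terms. One is a binomial rate function, which vanishes at the
solutions of~\eqref{mf}. The other is the cost of preventing the remaining
vertices from forming a giant component of their own.

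Most of the work in~\cite{BCS} goes into the second term. It is obtained by
comparing graphs with small components to forests, enumerating the forests by
a saddle-point analysis, and solving a max--min problem. A separate convexity
argument shows that there is only one large component. The same rates appear
in other large-deviation results. O'Connell~\cite{OC} treated the size of the
largest component. Puhalskii~\cite{Puh} treated all macroscopic components,
starting from a path-level large-deviation principle for the exploration
process. Andreis, K\"onig and Patterson~\cite{AKP} treated components of every
size, starting from their exact joint law and known estimates on the
probability of connectivity.

In this note we derive both terms from the binomial distribution. We search
the graph one component at a time, cut the search into a bounded number of
blocks, and attach one binomial weight to each block. The product of the
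weights telescopes. The only outside tools are Stirling's formula and the
inequalities of Markov and Chebyshev.

\section{Main results}

Fix $\alpha\ge0$ and, for $n>\alpha$, put $p=\alpha/n$ and $q=1-p$. Let
$\scrG(m,p)$ be the random graph on $\{1,\dots,m\}$ whose edges are present
independently with probability~$p$, and let $P_m$ be its law. The number
$m\le n$ will vary, but $p$ always equals $\alpha/n$. We write $\scrV_r$ for
the union of the components with more than $r$ vertices. As in~\cite{BCS}, let
\[
S(\varrho)=\varrho\log\varrho+(1-\varrho)\log(1-\varrho),\qquad
\pi_1(u)=1-\e^{-u},
\]
\[
\Psi(u)=\Bigl(\log u-\frac u2+\frac1{2u}\Bigr)\wedge0,
\]
with $0\log0=0$ and $\Psi(0)=0$. The expression in parentheses is decreasing
and vanishes at $u=1$, so $\Psi(u)=0$ exactly when $u\le1$. The free energy is
\begin{equation}\label{Phi}
\Phi(\varrho,\alpha)=S(\varrho)-\varrho\log\pi_1(\alpha\varrho)
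+\alpha\varrho(1-\varrho)-(1-\varrho)\Psi\bigl(\alpha(1-\varrho)\bigr).
\end{equation}
(In~\cite{BCS} the third term is written as
$-(1-\varrho)\log[1-\pi_1(\alpha\varrho)]$.)

\begin{theorem}[Biskup, Chayes and Smith]\label{thm-main}
For all $\alpha\ge0$ and $\varrho\in[0,1]$,
\[
\lim_{\epsilon\downarrow0}\lim_{n\to\infty}
P_n\bigl(|\scrV_{\epsilon n}|=\lfloor\varrho n\rfloor\bigr)^{1/n}
=\e^{-\Phi(\varrho,\alpha)}.
\]
The inner limit exists for every $\epsilon>0$.
\end{theorem}

If $\alpha=0$, both sides equal $1$ for $\varrho=0$ and $0$ otherwise. We
assume from now on that $\alpha>0$. The proof rests on two estimates, one for
the large components and one for the small ones.

\begin{theorem}\label{thm-large}
Let $K_L$ be the event that there are at most $L$ components. For integers
$1\le L\le m$,
\[
\frac1m(1-q^m)^m\le P_m(K_1)\le P_m(K_L)\le m^L(1-q^m)^{m-L}.
\]
\end{theorem}

To state the second estimate, define the binomial rate
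\begin{equation}\label{I}
I(x,y)=xS(y/x)-y\log\pi_1(\alpha y)+\alpha y(x-y),\qquad 0<y\le x\le1,
\end{equation}
with $I(x,0)=0$, and the threshold
\[
\theta_\epsilon=\epsilon/\pi_1(\alpha\epsilon).
\]
An \emph{$\epsilon$-chain from $x$} is a sequence
$x=x_0>x_1>\dots>x_\ell\ge0$, with $\ell\ge0$, whose steps $y_i=x_{i-1}-x_i$
are at most $\epsilon$ and whose endpoint satisfies $x_\ell<\theta_\epsilon$.
Its \emph{cost} is $\sum_{i=1}^\ell I(x_{i-1},y_i)$. Let $J_\epsilon(x)$ be
the infimum of these costs.

\begin{theorem}\label{thm-small}
For all $x\in[0,1]$ and $\epsilon>0$,
\begin{equation}\label{small1}
\lim_{n\to\infty}\frac1n\log
P_{\lceil xn\rceil}(\scrV_{\epsilon n}=\emptyset)=-J_\epsilon(x).
\end{equation}
Moreover,
\begin{equation}\label{small2}
\lim_{\epsilon\downarrow0}J_\epsilon(x)=-x\Psi(\alpha x).
\end{equation}
\end{theorem}

\begin{remarks}
(1) The rates in these two theorems are known. The asymptotics of $P_m(K_1)$
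are due to Stepanov~\cite{Step}, and bounds of the above form for $L=1$ are
proved in~\cite[Section~3]{BCS} through directed graphs.
Theorem~\ref{thm-small} describes the lower tail of the largest component,
which is studied in~\cite{OC,Puh}. The strategy behind its lower bound, to
split off components until the constraint becomes typical, goes back
to~\cite{OC}. The two parts of the decomposition~\eqref{tele} below appear in
the rate function of~\cite{Puh}.

(2) The search in Section~\ref{sec-clock} and its link with the binomial law
are classical; see Karp~\cite{Karp}. Its description by independent clocks is
a discrete form of Sellke's construction~\cite{Sellke}. The lower bound in
Theorem~\ref{thm-large} uses the cycle lemma~\cite{DM}, as in the usual count
of parking functions. Chinyaev and Shklyaev~\cite{CS} study connectivity by an
equivalent representation and a similar stochastic comparison.

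(3) The simplification lies mainly in the upper bound in~\eqref{small1}. A
binomial tail estimate, of the kind commonly used to show that a giant
component exists, turns out to give the exact rate when it is applied block by
block. In addition, allowing $L>1$ in Theorem~\ref{thm-large} removes the need
to prove uniqueness of the large component first; it follows afterwards, see
Remark~\ref{rem-unique}. The theorem of~\cite{BCS} on forests is neither used
nor reproved.
\end{remarks}

\section{One clock per vertex}\label{sec-clock}

In this section we set up the search and prove Theorem~\ref{thm-large}. Let
$\xi_{v,s}$, for $1\le v\le m$ and $s\ge1$, be independent coins, each equal
to $1$ with probability~$p$. Initially no vertex is reached or examined. Step
$s=1,\dots,m$ has two parts.
\begin{enumerate}
\item[(i)] If every reached vertex has been examined, declare the least
unreached vertex reached, and call it a \emph{root}.
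\item[(ii)] Examine the least reached vertex not yet examined: join it to
those unreached $v$ for which $\xi_{v,s}=1$, and declare them reached.
\end{enumerate}
Each pair of vertices is tested at most once, always with a fresh coin.
Deciding the untested pairs by further independent coins, we obtain
$\scrG(m,p)$ together with a search of its components.

Call $t\in\{0,\dots,m\}$ a \emph{break} if the first $t$ steps reach only the
$t$ vertices that they examine. Between consecutive breaks the search examines
one component, which contains one root. The first of these is the component
$C$ of vertex~$1$. Given the first $t$ steps, if $t$ is a break, then the rest
of the search is distributed as a search of $\scrG(m-t,p)$.

The \emph{clocks} $T_v=\min\{s:\xi_{v,s}=1\}$ are independent, and
$P_m(T_v\le t)=1-q^t$. Hence $X_t=|\{v:T_v\le t\}|$ is binomial with
parameters $m$ and $1-q^t$. By construction,
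\begin{equation}\label{key}
\{\text{vertices reached in steps }1,\dots,t\}
=\{v:T_v\le t\}\cup\{\text{roots of these steps}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
On $K_L$ there are at most $L$ roots. By~\eqref{key} with $t=m$, some $m-L$
vertices then have $T_v\le m$, and a union bound gives the upper estimate.

For the lower estimate, let $N_s=|\{v\ge2:T_v=s\}|$ and
$W_s=\sum_{i=1}^s(N_i-1)$. Since vertex $1$ is a root, \eqref{key} shows that
the event
\[
A=\{W_s\ge0\text{ for all }1\le s<m\}
\]
leaves no break strictly between $0$ and $m$. Thus $A\subset K_1$. Condition
on $T_2,\dots,T_m\le m$, which has probability $(1-q^m)^{m-1}$. These clocks
remain independent, with distribution function $(1-q^s)/(1-q^m)$, and by
concavity this is at least $s/m$. Decreasing a clock preserves~$A$. It
therefore suffices to show that $A$ has probability at least $1/m$ when
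$T_2,\dots,T_m$ are independent and uniform on $\{1,\dots,m\}$.

In that case $W_m=-1$, and the law of $(N_1,\dots,N_m)$ is invariant under
cyclic shifts. Let $j$ be the first index at which $W_1,\dots,W_m$ is minimal.
For the shifted sequence $(N_{j+1},\dots,N_m,N_1,\dots,N_j)$, the sums in the
definition of $A$ become $W_s-W_j$ for $j<s\le m$ and $W_s-W_j-1$ for
$1\le s<j$. All of them are nonnegative. So at least one of the $m$ shifts
always satisfies~$A$, and the claim follows.
\end{proof}

\section{Many small = one big}

We turn to Theorem~\ref{thm-small}. Everything will be expressed through the
weights
\[
b(m,t)=P_m(X_t=t)=\binom mt(1-q^t)^t\,q^{t(m-t)}.
\]
The next lemma compares one component of size $t$ with any number of
components of total size~$t$.

\begin{lemma}\label{lem-block}
For $1\le t\le m$,
\begin{align}
P_m(|C|=t)&\ge b(m,t)/m,\label{one}\\
P_m(t\text{ is a break})&\le(t+1)\,b(m,t)
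\qquad\text{if }t\le m(1-q^t).\label{many}
\end{align}
\end{lemma}

\begin{proof}
Since $P_m(|C|=t)=\binom{m-1}{t-1}P_t(K_1)\,q^{t(m-t)}$, the first bound
follows from Theorem~\ref{thm-large}. If $t$ is a break, then $X_t\le t$
by~\eqref{key}. Binomial weights increase up to the mean, so for
$t\le m(1-q^t)$ each of the values $0,\dots,t$ of $X_t$ has probability at
most $b(m,t)$.
\end{proof}

Next we evaluate the weights. Write $q=\e^{-c\alpha/n}$, where
$1\le c\le1+O(1/n)$, and note that $\pi_1(u)\le\pi_1(cu)\le c\,\pi_1(u)$.
Together with Stirling's formula, this gives
\begin{equation}\label{stirling}
b(m,t)=\exp\bigl\{-nI(m/n,t/n)+O(\log n)\bigr\}
\end{equation}
uniformly in $0\le t\le m\le n$. Put
\[
F(x)=\frac{\alpha x^2}2-x\log(\alpha x),\qquad
h(u)=\log\frac{\sinh(u/2)}{u/2},\qquad F(0)=h(0)=0.
\]
Both functions are continuous and strictly increasing on $[0,\infty)$; for $F$
this follows from $F'(x)=\alpha x-1-\log(\alpha x)$. Substituting
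$\log\pi_1(u)=\log u-u/2+h(u)$ in~\eqref{I}, we get
\begin{equation}\label{tele}
I(x,y)=F(x)-F(x-y)-y\,h(\alpha y).
\end{equation}
In particular, $I$ is uniformly continuous on $\{0\le y\le x\le1\}$.

For the proof of~\eqref{small1}, fix $x$ and $\epsilon$, and write
$m_0=\lceil xn\rceil$ and $\beta_m=P_m(\scrV_{\epsilon n}=\emptyset)$, with
$\beta_0=1$.

\begin{proof}[Proof of lower bound in~\eqref{small1}]
Fix an $\epsilon$-chain from~$x$. Let $t_i=\lfloor y_in\rfloor$ and
$m_i=m_{i-1}-t_i$, so that $m_i\ge0$ and $m_i/n\to x_i$. Requiring the first
$\ell$ components to have sizes $t_1,\dots,t_\ell$ and using~\eqref{one}, we
find for large $n$ that
\begin{equation}\label{lower}
\beta_{m_0}\ge n^{-\ell}\,\beta_{m_\ell}\prod_{i=1}^\ell b(m_{i-1},t_i).
\end{equation}
We claim that $\beta_{m_\ell}\to1$. Let $r=\lfloor\epsilon n\rfloor$. If
$|C|>r$, the first $r$ steps use one root and reach at least $r+1$ vertices,
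so $X_r\ge r$ by~\eqref{key}. Markov's inequality for $|\scrV_{\epsilon n}|$
now gives
\[
1-\beta_{m_\ell}\le\epsilon^{-1}P_{m_\ell}(|C|>r)
\le\epsilon^{-1}P_{m_\ell}(X_r\ge r).
\]
Here $X_r/n$ has variance at most $1/n$, and its mean tends to
$x_\ell\,\pi_1(\alpha\epsilon)$, which is less than $\epsilon$ because
$x_\ell<\theta_\epsilon$. Chebyshev's inequality proves the claim.
By~\eqref{stirling} and~\eqref{lower}, $\liminf n^{-1}\log\beta_{m_0}$ is at
least minus the cost of the chain, and the chain was arbitrary.
\end{proof}

\begin{proof}[Proof of upper bound in~\eqref{small1}]
If $x<\theta_\epsilon$, the chain with $\ell=0$ shows that
$J_\epsilon(x)\le0$, and the bound is trivial. So let $x\ge\theta_\epsilon$.

When $\scrV_{\epsilon n}=\emptyset$, consecutive breaks are at most
$\epsilon n$ apart. Start at the break $0$ and jump repeatedly to the latest
break within distance $\epsilon n$. Stop as soon as fewer than
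$\theta_\epsilon n$ vertices remain unreached. Let $t_1,\dots,t_\ell$ be the
lengths of the jumps, and let $m_i=m_{i-1}-t_i$. Any two consecutive jumps
cover more than $\epsilon n$ steps. Therefore
\begin{equation}\label{blocks}
\ell\le1+2/\epsilon,\qquad 1\le t_i\le\epsilon n,\qquad
0\le m_\ell<\theta_\epsilon n\le m_{\ell-1}.
\end{equation}

Now fix a deterministic sequence $(t_i)$ satisfying~\eqref{blocks}. By the
concavity of~$\pi_1$,
\[
m_{i-1}(1-q^{t_i})\ge\theta_\epsilon n\,\pi_1(\alpha t_i/n)
\ge\theta_\epsilon n\,\frac{t_i}{\epsilon n}\,\pi_1(\alpha\epsilon)=t_i,
\]
so \eqref{many} applies to every block. The search starts afresh at each
break. Hence the probability that all the sums $t_1+\dots+t_i$ are breaks is
\[
\prod_{i=1}^\ell P_{m_{i-1}}(t_i\text{ is a break})
\le(n+1)^\ell\prod_{i=1}^\ell b(m_{i-1},t_i)
\le\e^{-nJ_\epsilon(x)+o(n)}.
\]
For the last step, note that $m_1<xn\le m_0$, so that
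$x,m_1/n,\dots,m_\ell/n$ is an $\epsilon$-chain. We then used~\eqref{stirling}
and replaced $m_0/n$ by $x$ in the first factor. The error $o(n)$ is uniform
in $(t_i)$, since $\ell$ is bounded and $I$ is uniformly continuous. At most
$(n+1)^{1+2/\epsilon}$ sequences satisfy~\eqref{blocks}, and summing over them
completes the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{small2}]
By~\eqref{tele}, the cost of an $\epsilon$-chain from $x$ is within
$h(\alpha\epsilon)$ of $F(x)-F(x_\ell)$. The possible endpoints $x_\ell$ form
the interval $[0,x]\cap[0,\theta_\epsilon)$. Since $F$ is continuous and
increasing,
\[
\bigl|J_\epsilon(x)-F(x)+F(x\wedge\theta_\epsilon)\bigr|\le h(\alpha\epsilon).
\]
As $\epsilon\downarrow0$, we have $h(\alpha\epsilon)\to0$ and
$\theta_\epsilon\to1/\alpha$, so $J_\epsilon(x)\to F(x)-F(x\wedge\alpha^{-1})$.
This limit is $0$ if $\alpha x\le1$, and
$\alpha x^2/2-x\log(\alpha x)-1/(2\alpha)$ otherwise. In both cases it equals
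$-x\Psi(\alpha x)$.
\end{proof}

\section{Proof of main result}

It remains to multiply the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $k=\lfloor\varrho n\rfloor$, so that $n-k=\lceil(1-\varrho)n\rceil$. If
$0<\varrho\le\epsilon$, the event $\{|\scrV_{\epsilon n}|=k\}$ is empty for
large $n$ and the inner limit is~$0$. So assume that $\varrho=0$ or
$\varrho>\epsilon$. Let $a_k$ be the probability that every component of
$\scrG(k,p)$ has more than $\epsilon n$ vertices, with $a_0=1$. Summing over
the possible sets $\scrV_{\epsilon n}$ gives
\begin{equation}\label{split}
P_n\bigl(|\scrV_{\epsilon n}|=k\bigr)
=\binom nk\,q^{k(n-k)}\,a_k\,\beta_{n-k}.
\end{equation}
If $\varrho>\epsilon$ and $n$ is large, then $P_k(K_1)\le a_k\le P_k(K_L)$
with $L=\lfloor1/\epsilon\rfloor$. Since $1-q^k\to\pi_1(\alpha\varrho)>0$,
Theorem~\ref{thm-large} yields $a_k=(1-q^k)^k\,\e^{O(\log n)}$. This also
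holds, trivially, for $\varrho=0$. Thus \eqref{split} equals
$b(n,k)\,\beta_{n-k}\,\e^{O(\log n)}$. By~\eqref{stirling} and~\eqref{small1},
\[
\lim_{n\to\infty}\frac1n\log P_n\bigl(|\scrV_{\epsilon n}|=k\bigr)
=-I(1,\varrho)-J_\epsilon(1-\varrho).
\]
The first three terms of~\eqref{Phi} add up to $I(1,\varrho)$, and
by~\eqref{small2} the fourth is the limit of $J_\epsilon(1-\varrho)$ as
$\epsilon\downarrow0$.
\end{proof}

\begin{remark}\label{rem-unique}
It is also shown in~\cite{BCS} that, for $\varrho>\epsilon$ and given
$|\scrV_{\epsilon n}|=k$, the large component is unique with high probability.
This can be read off from~\eqref{tele}. Theorem~\ref{thm-large} with $L=1$
gives $P_m(|C|=t)=b(m,t)\,\e^{O(\log n)}$ for $\epsilon n<t\le m$. So the
probability that the successive components of $\scrG(k,p)$ have given sizes
$y_1n,\dots,y_jn$, all greater than $\epsilon n$ and with sum $k$, is
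\[
\exp\Bigl\{-nF(k/n)+n\sum_{i=1}^jy_i\,h(\alpha y_i)+O(\log n)\Bigr\}.
\]
For $j=1$ the sum tends to $\varrho\,h(\alpha\varrho)$. For $j\ge2$ it is at
most $\varrho\,h(\alpha(\varrho-\epsilon))$, which is strictly smaller. There
are only polynomially many such lists of sizes, so those with $j\ge2$
contribute an exponentially small fraction of~$a_k$.
\end{remark}

\end{document}
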